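# A short proof of the null limit theorem for the Liu–Wang–Lopes test of independent component models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wang and Lopes introduced a goodness-of-fit statistic for independent component models. They proved that it is asymptotically standard normal when the dimension grows in proportion to the sample size. We give a short, self-contained proof under weaker hypotheses. A deterministic inequality removes the matrix square root from the problem. After that, the only fluctuation that matters is that of one scalar sample variance.

## 1. The theorem

For a symmetric $p\times p$ matrix $M$, write
$$\operatorname{on}(M)=\sum_j M_{jj}^2,\qquad \operatorname{off}(M)=\sum_{j\ne k}M_{jk}^2,\qquad \|M\|_4^4=\sum_{j,k}M_{jk}^4 .$$
The Frobenius, operator and nuclear norms are $\|M\|_F$, $\|M\|_{\rm op}$ and $\|M\|_*$. The diagonal part of $M$ is $\operatorname{Diag}(M)$. Convergence in distribution is written $\Rightarrow$.

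We observe $X_i=\Sigma^{1/2}Z_i\in\mathbb R^p$ for $i=1,\dots,n$, with $n$ even. The entries of $Z_1,\dots,Z_n$ are i.i.d. copies of a variable $\xi$ with mean $0$ and variance $1$. Put
$$\tau=\operatorname{var}(\xi^2)=\mathbb E\xi^4-1 .$$
The dimension $p$, the deterministic positive semidefinite matrix $\Sigma$, and the law of $\xi$ may all depend on $n$.

Given a subsample of $m$ observations, let $S=m^{-1}\sum_i X_iX_i^\top$, and define the shrinkage estimator
$$T=sS+(1-s)\operatorname{Diag}(S),\qquad s\in[0,1],\qquad 1-s^2=\min\Big\{\frac{(\operatorname{tr}S)^2}{m\operatorname{off}(S)},\,1\Big\}.$$
If $\operatorname{off}(S)=0$, then $T=S$ for any choice of $s$. The test is built from six numbers:

- $D=\operatorname{on}(S)$;
- $F=\|S\|_F^2-(\operatorname{tr}S)^2/m$;
- $L=\|T^{1/2}\|_4^4$;
- $V$, the unbiased sample variance of the values $\|X_i\|_2^2$;
- $K$ and $H$, the sample mean and unbiased sample variance of the values $\|X_i\|_4^4$.

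A check, a tilde and a hat indicate that the subsample is the first half, the second half and the whole sample, respectively. The statistic of [1] and its variance estimate are
$$\hat\Delta_n=\frac{\check V-2\check F}{\check D}-\frac{\tilde K-3\tilde D}{\tilde L},\qquad \hat\sigma_n^2=\frac{4\hat V^2}{n\hat D^2}+\frac{2\hat H}{n\hat L^2}.$$

**Theorem.** *Suppose that*

- *(H1) $\sup_n\mathbb E\xi^8<\infty$ and $\inf_n\tau>0$;*
- *(H2) $p/n$ is bounded away from $0$ and $\infty$;*
- *(H3) $\rho:=\|\Sigma^2-I\|_*=o(\sqrt p)$.*

*Then $\hat\Delta_n/\hat\sigma_n\Rightarrow N(0,1)$.*

The proof shows that all denominators are positive with probability tending to one. The ratios may be defined arbitrarily otherwise.

### The known result

Liu, Wang and Lopes [1, Theorem 1] prove this conclusion under the following assumptions:

- The entries come from an infinite i.i.d. array with $\mathbb E\xi^4>1$ and a bounded moment of order $8+\delta$.
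- $p/n\to\gamma\in(0,\infty)$.
- The eigenvalues of $\Sigma$ are bounded away from $0$ and $\infty$, and $\mathtt r(\Sigma-I)=o(\sqrt p)$. Here $\mathtt r(M)=\|M\|_*/\|M\|_{\rm op}$ and $\mathtt r(0)=0$.

The first two assumptions give (H1) and (H2); see also Remark 2. The third gives (H3), because
$$\rho\le\|\Sigma+I\|_{\rm op}\,\|\Sigma-I\|_{\rm op}\,\mathtt r(\Sigma-I)=o(\sqrt p).$$
So the theorem above contains theirs.

The proof in [1] is the only previous one I know. It consists of two propositions and seventeen lemmas, with four further background lemmas. It controls $L$ by a Taylor expansion of the matrix square root [2]. That expansion requires the Yin–Bai–Krishnaiah theorem on the largest sample eigenvalue [3] and a uniform lower bound on the diagonal of $S$. The normal limit comes from a Hájek projection and a central limit theorem for quadratic forms [4]. The proof also uses Rosenthal's inequality, the Bai–Silverstein moment inequality [5, Lemma B.26], and a consistency lemma from [6].

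### What is new

The proof below needs none of those tools. There are two main simplifications.

1. **The square root is never expanded.** Lemma 1 gives $D-2(F-D)_+\le L\le D$ for every data set. So $L$ needs no probabilistic analysis of its own.
2. **Only $V$ needs a limit theorem.** First and second moments suffice to replace $D,F,K,H$ by constants. The limit of $V$ follows by comparing $\|X_i\|_2^2$ with the i.i.d. sum $\|Z_i\|_2^2$. The same estimates give the consistency of $\hat\sigma_n$.

The hypotheses are weaker at no extra cost. Eight moments suffice, $p/n$ need not converge, and $\Sigma$ may be singular or have unbounded norm.

Beyond elementary inequalities and Slutsky's lemma, we use only the Lindeberg–Lyapunov central limit theorem and the following textbook fact [7, Theorem 3.6].

> **(UI)** If $W_n\ge0$ are integrable, $W_n\Rightarrow W$, and $\mathbb EW_n\to\mathbb EW<\infty$, then $(W_n)$ is uniformly integrable.

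Several ingredients are familiar, and we reprove them. The Hölder step in Lemma 1 is the classical "fourth moment method" [8]. Lemma 2 is standard. The expansions in Steps 2 and 3 also appear in [1, Lemmas 1 and 15], and Step 5 shortens a comparison made in [1, Lemma 9].

## 2. Two lemmas

**Lemma 1.** *Every positive semidefinite matrix $M$ satisfies*
$$\operatorname{on}(M)-2\operatorname{off}(M)\ \le\ \|M^{1/2}\|_4^4\ \le\ \operatorname{on}(M).$$

*Proof.* Let $B=M^{1/2}$. Fix a row $j$, and put $t=M_{jj}$ and $b=\sum_{k\ne j}M_{jk}^2$. It suffices to show that
$$t^2-2b\le\sum_kB_{jk}^4\le t^2 .$$
The upper bound holds because $\sum_kB_{jk}^2=t$.

For the lower bound we may assume $t>0$. By the spectral theorem, the numbers $(B^q)_{jj}$ are the moments $\mathbb E\theta^q$ of a random variable $\theta\ge0$ supported on the eigenvalues of $B$. In particular,
$$\mathbb E\theta=B_{jj},\qquad \mathbb E\theta^2=t,\qquad \mathbb E\theta^4=(M^2)_{jj}=t^2+b .$$
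Hölder's inequality gives $(\mathbb E\theta^2)^3\le(\mathbb E\theta)^2\,\mathbb E\theta^4$. Hence
$$B_{jj}^4\ge\frac{t^6}{(t^2+b)^2}=t^2\Big(1+\frac b{t^2}\Big)^{-2}\ge t^2-2b. \qquad\square$$

From now on, $C$ denotes constants that do not depend on $n$. We write $Z=(\xi_1,\dots,\xi_p)^\top$ for a copy of $Z_1$, and put $R=\Sigma^{1/2}$ and $X=RZ$.

**Lemma 2.** *Under (H1), every deterministic symmetric matrix $M$ satisfies*

*(a) $\mathbb E\,Z^\top MZ=\operatorname{tr}M$ and $\operatorname{var}(Z^\top MZ)=\tau\operatorname{on}(M)+2\operatorname{off}(M)$;*

*(b) $\|Z^\top MZ\|_{L^4}\le C\|M\|_*$.*

*Proof.* (a) The terms on the right side of
$$Z^\top MZ-\operatorname{tr}M=\sum_jM_{jj}(\xi_j^2-1)+2\sum_{j<k}M_{jk}\xi_j\xi_k$$
are centered and uncorrelated.

(b) By the spectral decomposition of $M$ and the triangle inequality, it suffices to show that $\mathbb E(u^\top Z)^8\le C$ for unit vectors $u$. Expand the eighth power, and group the terms by the partition of the eight positions that records which indices coincide. A partition with a singleton block contributes $0$. A partition with block sizes $a_1,\dots,a_r\ge2$ contributes, in absolute value, at most
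$$\prod_{l=1}^r\Big(\mathbb E|\xi|^{a_l}\sum_j|u_j|^{a_l}\Big)\le\mathbb E\xi^8 .$$
The number of partitions is an absolute constant. $\square$

## 3. Proof of the theorem

We first record what (H3) gives. For $\lambda\ge0$, each of $|\lambda-1|$, $(\lambda-1)^2$ and $(\sqrt\lambda-1)^2$ is at most $|\lambda^2-1|$. Summing over the eigenvalues of $\Sigma$,
$$\|\Sigma-I\|_*\le\rho,\qquad \|\Sigma-I\|_F^2\le\rho,\qquad \|(R-I)^2\|_*\le\rho. \tag{1}$$
Since $\operatorname{on}(\Sigma)=p+2\operatorname{tr}(\Sigma-I)+\operatorname{on}(\Sigma-I)$ and $\operatorname{off}(\Sigma)=\operatorname{off}(\Sigma-I)$, it follows that
$$\operatorname{on}(\Sigma)=p+o(\sqrt p),\qquad \operatorname{off}(\Sigma)=o(\sqrt p). \tag{2}$$
Also $\|\Sigma\|_{\rm op}^2\le1+\rho$. So for symmetric $M$, Lemma 2(a) gives
$$\operatorname{var}(X^\top MX)\le C\|RMR\|_F^2\le C(1+\rho)\|M\|_F^2. \tag{3}$$

Fix any one of the three subsamples and relabel it $X_1,\dots,X_m$. Then $m$, $n$ and $p$ have the same order. We will prove that
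$$\sqrt{\frac m2}\Big(\frac V{\tau p}-1\Big)\Rightarrow N(0,1), \tag{4}$$
$$D,\ F,\ L=p+o_P(\sqrt p),\qquad K=(\tau+1)p+o_P(\sqrt p),\qquad H=o_P(p^2). \tag{5}$$

These statements imply the theorem. Indeed, $\tau$ is bounded away from $0$ and $\infty$, and (4) gives $V/p=\tau+o_P(1)$. Substituting (5) into the definitions,
$$\hat\Delta_n=\Big(\frac{\check V}p-2\Big)-(\tau+1-3)+o_P(n^{-1/2})=\frac{\check V}p-\tau+o_P(n^{-1/2}),$$
$$n\hat\sigma_n^2=4\tau^2+o_P(1).$$
Therefore, by (4) with $m=n/2$,
$$\frac{\hat\Delta_n}{\hat\sigma_n}=\frac{\sqrt n}2\Big(\frac{\check V}{\tau p}-1\Big)+o_P(1)\Rightarrow N(0,1).$$
It remains to prove (4) and (5).

### Step 1: $V$

Put
$$Y=\frac{\|X\|_2^2-\operatorname{tr}\Sigma}{\sqrt{\tau p}},\qquad W=\frac{\|Z\|_2^2-p}{\sqrt{\tau p}}=\frac1{\sqrt{\tau p}}\sum_j(\xi_j^2-1).$$
The variable $W$ is a standardized sum of i.i.d. terms with bounded fourth moments. So $W\Rightarrow N(0,1)$ by Lyapunov's theorem, and
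$$\mathbb EW^4=3\Big(1-\frac1p\Big)+\frac{\mathbb E(\xi^2-1)^4}{\tau^2p}\to3 .$$
Lemma 2(b) with $M=\Sigma-I$, together with (1), gives $\|Y-W\|_{L^4}\le C\rho/\sqrt p\to0$. Hence $Y\Rightarrow N(0,1)$ and $\mathbb EY^4\to3$. By (UI), the variables $Y^4$ are uniformly integrable as $n$ varies.

By Lemma 2(a) and (2), $\mathbb EY=0$ and $\mathbb EY^2=1+o(p^{-1/2})$. In particular, $\operatorname{var}(Y^2)\to2$. Let $Y_i$ be the copy of $Y$ built from $X_i$. Uniform integrability of $Y^4$ gives Lindeberg's condition for the variables $Y_i^2-\mathbb EY^2$. Since $\sqrt m\,(\mathbb EY^2-1)\to0$, we obtain
$$\frac1{\sqrt{2m}}\sum_i(Y_i^2-1)\Rightarrow N(0,1).$$
The sample mean $\bar Y$ has $\mathbb E\bar Y^2=O(1/m)$, so
$$\frac V{\tau p}=\frac m{m-1}\Big(\frac1m\sum_iY_i^2-\bar Y^2\Big)=\frac1m\sum_iY_i^2+O_P(1/m).$$
This proves (4).

### Step 2: $D$

Write
$$D-\operatorname{on}(\Sigma)=\sum_j(S_{jj}-\Sigma_{jj})^2+2\sum_j\Sigma_{jj}(S_{jj}-\Sigma_{jj}).$$
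The first sum is nonnegative. By (3) with $M=e_je_j^\top$, its mean is at most $C(1+\rho)p/m$. The second sum is centered. By (3) with $M=\operatorname{Diag}(\Sigma)$, its variance is at most $C(1+\rho)p/m$. Both bounds are $o(\sqrt p)$, so (2) gives $D=p+o_P(\sqrt p)$.

### Step 3: $F$

Let $g_{ik}=(X_i^\top X_k)^2$. Then $\|S\|_F^2=m^{-2}\sum_{i,k}g_{ik}$ and $\operatorname{tr}S=m^{-1}\sum_i\|X_i\|_2^2$. Separating the terms with $i=k$ gives
$$F=U+\frac{m-1}{m^2}V,\qquad U=\frac1{m^2}\sum_{i\ne k}g_{ik}.$$
The term containing $V$ is $O_P(1)$ by Step 1. Since $\mathbb E[g_{12}\mid X_1]=X_1^\top\Sigma X_1$, (2) and (3) give
$$\mathbb EU=\Big(1-\frac1m\Big)\|\Sigma\|_F^2=p+o(\sqrt p),$$
$$\operatorname{cov}(g_{12},g_{13})=\operatorname{var}(X^\top\Sigma X)\le C(1+\rho)p .$$
Next, $g_{12}=Z_2^\top vv^\top Z_2$ with $v=\Sigma Z_1$. Apply Lemma 2(b), first conditionally on $Z_1$ and then to $Z_1$:
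$$\mathbb Eg_{12}^2\le C\,\mathbb E(Z_1^\top\Sigma^2Z_1)^2\le C\|\Sigma^2\|_*^2\le Cp^2 .$$
Terms of $U$ with disjoint index pairs are independent. There are $O(m^3)$ pairs of terms sharing one index and $O(m^2)$ sharing both. Hence
$$\operatorname{var}U\le C\Big(\frac{(1+\rho)p}m+\frac{p^2}{m^2}\Big)=o(p),$$
and so $F=p+o_P(\sqrt p)$.

### Step 4: $L$

The matrix $T$ is positive semidefinite, being a convex combination of $S$ and $\operatorname{Diag}(S)$. By its definition, $\operatorname{on}(T)=D$ and
$$\operatorname{off}(T)=s^2\operatorname{off}(S)=\Big(\operatorname{off}(S)-\frac{(\operatorname{tr}S)^2}m\Big)_+=(F-D)_+ .$$
Lemma 1 gives
$$D-2(F-D)_+\le L\le D .$$
By Steps 2 and 3, $L=p+o_P(\sqrt p)$.

### Step 5: $K$ and $H$

Lemma 2(a) with $M=rr^\top$ gives $\mathbb E(r^\top Z)^4=3\|r\|_2^4+(\tau-2)\|r\|_4^4$ for every vector $r$. Sum this over the rows of $R$, and then apply Lemma 1 to $\Sigma$, using (2):
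$$\mathbb EK=3\operatorname{on}(\Sigma)+(\tau-2)\|\Sigma^{1/2}\|_4^4=(\tau+1)p+o(\sqrt p).$$
Also $\mathbb EH=m\operatorname{var}K=\operatorname{var}(\|X\|_4^4)$. So, by the inequalities of Markov and Chebyshev, both remaining claims in (5) follow from
$$\operatorname{var}(\|X\|_4^4)=o(p^2). \tag{6}$$

To prove (6), put $x=p^{-1/4}\|X\|_4$ and $z=p^{-1/4}\|Z\|_4$. Since $z^4=p^{-1}\sum_j\xi_j^4$, (H1) gives $\|z\|_{L^8}\le C$ and $\operatorname{var}(z^4)\to0$. The $\ell_4$ norm is at most the $\ell_2$ norm, so
$$(x-z)^2\le p^{-1/2}\|X-Z\|_2^2=p^{-1/2}Z^\top(R-I)^2Z .$$
Lemma 2(b) and (1) now give $\|x-z\|_{L^8}^2\le C\rho/\sqrt p\to0$. By Hölder's inequality,
$$\|x^4-z^4\|_{L^2}\le\|x-z\|_{L^8}\,\|x+z\|_{L^8}^3\to0 .$$
Thus $\operatorname{var}(x^4)\to0$, which is (6). This completes the proof of (5) and of the theorem. $\blacksquare$

## 4. Remarks

**1. Sample splitting is unnecessary.** The proof never uses the independence of the two halves. Let $\Delta_n^{\rm full}$ be the statistic with both fractions computed from the whole sample. The same substitution, now using (4) with $m=n$, gives
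$$\sqrt2\,\Delta_n^{\rm full}/\hat\sigma_n\Rightarrow N(0,1)$$
under (H1)–(H3). The asymptotic null variance is therefore halved.

**2. The condition $\inf_n\tau>0$.** When the entries come from a single infinite array, this is exactly the condition $\mathbb E\xi^4>1$ of [1]. If the law varies with $n$, that condition has to be read uniformly in $n$. This is how [1] uses it, to obtain $\operatorname{var}(\|X\|_2^2)\asymp\|\Sigma\|_F^2$.

Without uniformity the statement fails. Take $\Sigma=I$. Let $\xi=0$ with probability $n^{-3}$, and otherwise let $\xi=\pm(1-n^{-3})^{-1/2}$ with equal probabilities. Then $\mathbb E\xi^4>1$ for every $n$. But with probability tending to one, all $np$ entries have the same modulus, and then $\hat\sigma_n=0$.

## References

1. M. Liu, S. Wang and M. E. Lopes, *A goodness-of-fit test for independent component models in high dimensions*, arXiv:2605.20099 (2026).
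2. P. Del Moral and A. Niclas, *A Taylor expansion of the square root matrix function*, J. Math. Anal. Appl. 465 (2018).
3. Y. Q. Yin, Z. D. Bai and P. R. Krishnaiah, *On the limit of the largest eigenvalue of the large dimensional sample covariance matrix*, Probab. Theory Related Fields 78 (1988).
4. R. J. Bhansali, L. Giraitis and P. S. Kokoszka, *Convergence of quadratic forms with nonvanishing diagonal*, Statist. Probab. Lett. 77 (2007).
5. Z. D. Bai and J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer, 2010.
6. M. E. Lopes, A. Blandino and A. Aue, *Bootstrapping spectral statistics in high dimensions*, Biometrika 106 (2019).
7. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
8. B. Berger, *The fourth moment method*, SIAM J. Comput. 26 (1997).
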